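# Neumann and Dirichlet eigenvalues on nonpositively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua, Münch and Zhang proved $\mu_{3-\beta_1}\le\lambda_1$ for domains in a surface carrying a function $f$ with $|\nabla f|=1$ and $K\le-|\operatorname{Hess}f|^2$. We improve this in three directions. For simply connected domains in the hyperbolic plane we prove $\mu_{k+2}<\lambda_k$ for every $k$. For simply connected domains in any surface we prove $\mu_3<\lambda_1$ assuming only $K\le 0$. For domains in the hyperbolic plane with any number of holes we prove $\mu_3<\lambda_1$. All boundaries are only assumed to be Lipschitz.

## 1. Introduction

A *domain* $\Omega$ is a connected, relatively compact open subset of a smooth oriented Riemannian surface, with nonempty Lipschitz boundary. We write $K$ for the Gaussian curvature and $\beta_1$ for the first Betti number of $\Omega$. The Neumann and Dirichlet eigenvalues of $-\Delta$, counted with multiplicity, are
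$$0=\mu_1<\mu_2\le\mu_3\le\cdots,\qquad 0<\lambda_1<\lambda_2\le\cdots .$$
We say that $\Omega$ has *genus zero* if $\overline\Omega$ has a neighbourhood diffeomorphic to an open subset of $\mathbb R^2$. This is automatic if $\beta_1\le1$.

### Previous results

In the Euclidean plane, Payne [P] proved $\mu_{k+2}<\lambda_k$ for smooth convex domains. Friedlander [Fr] and Filonov [Fi] proved $\mu_{k+1}\le\lambda_k$ and $\mu_{k+1}<\lambda_k$, respectively, without convexity. Rohleder proved $\mu_{k+2}\le\lambda_k$ for simply connected domains [R1], and recently showed that this inequality is strict [R2]. Tang and Zhang [TZ] proved $\mu_3<\lambda_1$ for all planar domains.

In the hyperbolic plane $\mathbb H^2$, the best inequality known to us for general $k$ is Mazzeo's $\mu_{k+1}\le\lambda_k$ [M]. For $k=1$, Hua, Münch and Zhang [HMZ] introduced the following condition on a domain in a surface:
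$$\text{there is a } C^3 \text{ function } f \text{ with } |\nabla f|\equiv1 \text{ and } K\le-|\operatorname{Hess}f|^2. \tag{H}$$
It holds in $\mathbb H^2$. Under (H) they proved $\mu_{3-\beta_1}\le\lambda_1$, and $\mu_3<\lambda_1$ if $\Omega$ is smooth and simply connected. They remark that their original aim was $\mu_{k+2}\le\lambda_k$, and that non-vanishing cross terms prevent their method from reaching it.

### New results

**Theorem A (all eigenvalues).** *Every simply connected domain $\Omega\subset\mathbb H^2$ satisfies*
$$\mu_{k+2}<\lambda_k\qquad\text{for all }k\ge1 .$$
*Moreover, if $\Omega\subset\mathbb H^2$ is any domain and $\lambda_k$ has multiplicity $m\ge\beta_1$, then $\mu_{k+1+m-\beta_1}\le\lambda_k$.*

By lifting, the first statement holds for simply connected domains in every complete hyperbolic surface. In particular it holds in cusps, funnels and collars.

**Theorem B (nonpositive curvature suffices).** *If $\Omega$ is a simply connected domain and $K\le0$ in $\Omega$, then $\mu_3<\lambda_1$.*

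**Theorem C (any number of holes).**

1. *Every domain $\Omega\subset\mathbb H^2$ satisfies $\mu_3<\lambda_1$.*
2. *If a domain of genus zero satisfies* (H), *or is minimally immersed in some $\mathbb R^n$, then $\mu_2\le\lambda_1$.*

The theorem of [HMZ] has content only for $\beta_1\le1$, so it is contained in Theorems B and C(2).

Condition (H) is strictly stronger than $K\le0$, even on discs. Indeed, (H) forces $\nabla f$ to be parallel wherever $K=0$. Take a nonpositively curved disc that is flat near its boundary and whose total curvature is not in $2\pi\mathbb Z$. Its flat collar has nontrivial holonomy, so (H) fails.

We do not prove $\mu_{k+2}\le\lambda_k$ for all $k$ in variable curvature, or for general domains with holes. The latter problem is open even in $\mathbb R^2$. Section 6 contains examples on sharpness.

### Methods

There are two new ingredients. The first is Proposition 2.2. Using a variant of the classical Moutard transformation, it turns a Dirichlet eigenfunction into a second solution of the eigenvalue equation with the same Rayleigh quotient. This solution can be added to the trial space of Friedlander, Mazzeo and Filonov without creating cross terms.

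The second is Proposition 4.1. By solving a nonlinear elliptic equation, it constructs a trial 1-form that replaces the form $\varphi\,df$ of [HMZ].

Lemma 3.1 and the proof of Theorem C adapt arguments of [R1], [HMZ] and especially [TZ].

We use three standard facts.

- A function lies in $H^1_0(\Omega)$ if and only if its extension by zero lies in $H^1$.
- A distribution on $\Omega$ with gradient in $L^2$ lies in $H^1(\Omega)$.
- For $\zeta\in\mathbb C$, distributional solutions of $(\Delta+\zeta)u=0$ on open subsets of $\mathbb H^2$ are real analytic. In particular, a compactly supported solution on $\mathbb H^2$ is zero.

## 2. Proof of Theorem A

In this section $\Omega\subset\mathbb H^2$ and functions are complex valued. Fix $\lambda=\lambda_k$, and let $n\ge k$ be the number of Dirichlet eigenvalues not exceeding $\lambda$. On $H^1(\Omega)$ put
$$Q(f,g)=\int_\Omega\big(\langle\nabla f,\nabla\bar g\rangle-\lambda f\bar g\big)\,dA .$$
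Let
$$\mathcal S=\{f\in H^1(\Omega):Q(f,g)=0\text{ for all }g\in H^1_0(\Omega)\}$$
be the space of $H^1$ solutions of $(\Delta+\lambda)f=0$. Let $E,N\subset\mathcal S$ be the Dirichlet and Neumann eigenspaces at $\lambda$, where $N$ may be zero. Then
$$Q(f,g)=0\qquad\text{for } f\in E+N,\ g\in\mathcal S. \tag{2.1}$$
Also $E\cap N=\{0\}$, because the zero extension of an element of $E\cap N$ solves the equation on all of $\mathbb H^2$.

The next lemma is Filonov's counting argument [Fi].

**Lemma 2.1.** *Let $V\subset\mathcal S$ be a finite-dimensional subspace with $Q(v,v)=0$ for all $v\in V$. If $V\cap E=\{0\}$, then $\mu_{n+\dim V}\le\lambda$. If $V\cap(E+N)=\{0\}$, then $\mu_{n+\dim V}<\lambda$.*

*Proof.* Let $F$ be the span of the first $n$ Dirichlet eigenfunctions. For $f\in F$, $v\in V$ and $w\in N$ we have
$$Q(f+v+w,f+v+w)=Q(f,f)\le0.$$
Note that $F\cap\mathcal S=E$. In the first case the sum $F+V$ is therefore direct, and the min–max principle gives the claim.

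In the second case the sum $F+V+N$ is direct. So there are at least $n+\dim V+\dim N$ Neumann eigenvalues in $[0,\lambda]$, and exactly $\dim N$ of them equal $\lambda$. ∎

### The transformation

Since $\Omega$ is bounded, $\lambda>1/4$. Put
$$s=\tfrac12+i\tau,\qquad \tau=\sqrt{\lambda-\tfrac14}>0,\qquad\text{so that}\qquad s+\bar s=1,\quad s\bar s=\lambda .$$
We use the half-plane model, with metric $y^{-2}(dx^2+dy^2)$. Until the end of the proof of Proposition 2.2, integrals without an indicated measure are over $\Omega$ with respect to $dx\,dy$.

Let $T_\pm=\partial_y\pm s/y$. The eigenvalue equation reads $Lf=0$, where
$$L=\partial_x^2+\partial_y^2+\lambda y^{-2}=\partial_x^2+T_+T_- .$$
Moreover,
$$Q(f,g)=\int f_x\bar g_x+\frac12\int\Big(T_-f\,\overline{T_+g}+T_+f\,\overline{T_-g}\Big). \tag{2.2}$$

For $q\in E$ define
$$\eta_q=\big(y^{\bar s}q_y-\bar s\,y^{\bar s-1}q\big)\,dx-y^{\bar s}q_x\,dy .$$
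This 1-form is smooth and square integrable in $\Omega$. It is closed, since
$$d\eta_q=-y^{\bar s}(Lq)\,dx\wedge dy. \tag{2.3}$$
Consider the vector space
$$\mathcal P=\{(q,\psi)\in E\times H^1(\Omega):d\psi=\eta_q\}.$$
The form $\eta_q$ is exact when its $\beta_1$ periods vanish, and its primitives then lie in $H^1(\Omega)$. Also $(0,1)\in\mathcal P$. Hence, with $m=\dim E$,
$$\dim\mathcal P\ge1+m-\beta_1. \tag{2.4}$$

**Proposition 2.2.** *Let $(q,\psi)\in\mathcal P$ and put*
$$p=y^s\psi+xq .$$

(a) *We have $p\in\mathcal S$ and $Q(p,p)=0$.*

(b) *If $p\in E$, then $(q,\psi)=(0,0)$.*

(c) *The function $xy^s$ lies in $\mathcal S$. With $\sigma=\bar s+2$,*
$$Q(p,xy^s)=-(1+\bar s)\int_\Omega q\,y^{\sigma}\,dA .$$

*Proof.* Put $h=y^s\psi$. The equation $d\psi=\eta_q$ says that
$$h_x=yq_y-\bar sq,\qquad T_-h=-yq_x. \tag{2.5}$$

(a) By (2.5),
$$Lh=\partial_x(yq_y-\bar sq)-T_+(yq_x)=-(\bar s+1+s)q_x=-2q_x .$$
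Since $L(xq)=2q_x$, we get $p\in\mathcal S$.

For $a\in H^1_0(\Omega)$ we have $\int a_x\bar h_y=\int a_y\bar h_x$, by density of $C_c^\infty(\Omega)$. Apply this with $a=yq$, and integrate by parts once more using $q\in H^1_0(\Omega)$:
$$
\begin{aligned}
\int T_-h\,\overline{T_+h}
&=-\int(yq)_x\bar h_y-\bar s\int q_x\bar h\\
&=-\int(yq)_y\bar h_x+\bar s\int q\bar h_x
=-\int(h_x+q)\bar h_x .
\end{aligned}
$$
By (2.2), (2.5) and $\operatorname{Re}s=\frac12$,
$$Q(h,h)=-\operatorname{Re}\int q\bar h_x=-\frac12\int y\,\partial_y|q|^2+\frac12\int|q|^2=\int|q|^2 .$$
On the other hand, $xq\in H^1_0(\Omega)$ and $L(xq)=2q_x$, so
$$Q(xq,xq)=-2\operatorname{Re}\int xq_x\bar q=\int|q|^2 .$$
Since $p\in\mathcal S$, we have $Q(p,xq)=0$. As $h=p-xq$, this gives $Q(h,h)=Q(p,p)+Q(xq,xq)$. Hence $Q(p,p)=0$.

(b) If $p\in E$, then $\psi=y^{-s}(p-xq)\in H^1_0(\Omega)$. The zero extensions of $q$ and $\psi$ then satisfy $d\psi=\eta_q$ on the whole half-plane. By (2.3), $Lq=0$ there in the sense of distributions, so $q=0$. Thus $\psi$ is a constant in $H^1_0(\Omega)$, and so $\psi=0$.

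(c) We have $T_-(xy^s)=0$ and $T_+(xy^s)=2sxy^{s-1}$. In particular $xy^s\in\mathcal S$, so $Q(xq,xy^s)=0$. By (2.2) and (2.5),
$$
\begin{aligned}
Q(p,xy^s)=Q(h,xy^s)
&=\int(yq_y-\bar sq)\,y^{\bar s}-\bar s\int xy^{\bar s}q_x\\
&=-(1+\bar s)\int qy^{\bar s}.
\end{aligned}
$$
Finally, $dx\,dy=y^2\,dA$. ∎

Let $V$ be the image of $\mathcal P$ under $(q,\psi)\mapsto p$. By (b), $\dim V=\dim\mathcal P$ and $V\cap E=\{0\}$. Now (a), (2.4) and Lemma 2.1 prove the second statement of Theorem A. In particular, $\mu_{k+2}\le\lambda_k$ when $\Omega$ is simply connected.

### Strictness

We are free to choose which ideal point is placed at $\infty$. In the disc model let
$$P_\theta(z)=\frac{1-|z|^2}{|e^{i\theta}-z|^2}.$$
The isometry $x+iy=i(e^{i\theta}+z)/(e^{i\theta}-z)$ gives half-plane coordinates in which $y=P_\theta$.

**Lemma 2.3.** *Let $\Omega$ be simply connected and $0\ne q\in E$. Then the continuous function $\theta\mapsto\int_\Omega qP_\theta^\sigma\,dA$ is not identically zero.*

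*Proof.* We have $-\Delta P_\theta^\sigma=\zeta P_\theta^\sigma$, where
$$\zeta=\sigma(1-\sigma)=\tfrac14-(2-i\tau)^2\notin\mathbb R.$$
For $j\in\mathbb Z$, the function
$$u_j(re^{it})=\frac1{2\pi}\int_0^{2\pi}P_\theta(re^{it})^\sigma e^{ij\theta}\,d\theta=a_j(r)e^{ijt}$$
solves the same equation. The binomial expansion of
$$P_\theta(re^{it})^\sigma=(1-r^2)^\sigma(1-re^{i(t-\theta)})^{-\sigma}(1-re^{-i(t-\theta)})^{-\sigma}$$
shows that the coefficient of $r^{|j|}$ in $a_j$ is $\sigma(\sigma+1)\cdots(\sigma+|j|-1)/|j|!$. This is nonzero, so $u_j\not\equiv0$.

Choose $R<1$ with $\overline\Omega\subset B=\{|z|<R\}$. The non-real number $\zeta$ is not a Dirichlet eigenvalue of $B$. Hence $a_j(R)\ne0$ for all $j$. For the same reason there is $w\in H^2(B)\cap H^1_0(B)$ with
$$(-\Delta-\zeta)w=q, \tag{2.6}$$
where $q$ is extended by zero.

Suppose the lemma is false. Then Green's formula gives
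$$0=\int_Bqu_j\,dA=-\int_{\partial B}u_j\,\partial_\nu w\qquad\text{for all }j.$$
So all Fourier coefficients of $\partial_\nu w$ vanish. The zero extension of $w$ therefore satisfies (2.6) on all of $\mathbb H^2$.

The set $\mathbb H^2\setminus\overline\Omega$ is connected, so $w$ vanishes on it by analyticity. Thus $w\in H^1_0(\Omega)$. Uniqueness for the Dirichlet problem (2.6) in $\Omega$ gives $w=q/(\lambda-\zeta)$. Now (2.6) says that $-\Delta q=\lambda q$ on all of $\mathbb H^2$. This forces $q=0$, a contradiction. ∎

*End of the proof of Theorem A.* Let $\Omega$ be simply connected and fix $0\ne q\in E$.

The functions $P_\theta^s$, $\theta\in[0,2\pi)$, are linearly independent on $\mathbb H^2$. Indeed, along the radius ending at $e^{i\theta}$ we have $|P_\theta^s|\to\infty$, while each of the others tends to $0$. By analyticity they are also linearly independent on $\Omega$. So only finitely many of them lie in $E+N$.

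By Lemma 2.3 we can therefore choose half-plane coordinates in which
$$y^s\notin E+N\qquad\text{and}\qquad\int_\Omega qy^\sigma\,dA\ne0 .$$
Let $\psi$ be a primitive of $\eta_q$, let $p=y^s\psi+xq$, and let $V=\operatorname{span}\{p,y^s\}$. The function $ap+by^s$ comes from the pair $(aq,a\psi+b)\in\mathcal P$. By Proposition 2.2(a), $V\subset\mathcal S$ and $Q(v,v)=0$ for all $v\in V$.

Suppose $ap+by^s\in E+N$. By (2.1) and Proposition 2.2(c),
$$0=Q(ap+by^s,xy^s)=-a(1+\bar s)\int_\Omega qy^\sigma\,dA .$$
So $a=0$, and then $b=0$. Hence $\dim V=2$ and $V\cap(E+N)=\{0\}$. Lemma 2.1 gives $\mu_{k+2}\le\mu_{n+2}<\lambda_k$. ∎

## 3. A comparison lemma for 1-forms

From now on functions and forms are real unless stated otherwise, and $\|\cdot\|$ is the Riemannian $L^2(\Omega)$ norm. Let $\Omega$ have genus zero. We regard it as a domain in $\mathbb R^2$, equipped with a smooth metric that agrees with the given one near $\overline\Omega$.

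Let $X$ be the space of restrictions to $\Omega$ of functions $g\in H^1_{\rm loc}(\mathbb R^2)$ with $dg=0$ almost everywhere outside $\Omega$. Equivalently, $X$ is the closed subspace of $H^1(\Omega)$ of functions whose trace is constant on each boundary component. The first conductivity eigenvalue, as in [BDO] and [TZ], is
$$\gamma=\min\Big\{\frac{\|dg\|^2}{\|g\|^2}:0\ne g\in X,\ \int_\Omega g\,dA=0\Big\}.$$
Clearly $\gamma\ge\mu_2$.

For 1-forms $\omega$ with both components in $H^1_0(\Omega)$, put
$$\alpha[\omega]=\|d\omega\|^2+\|d^*\omega\|^2,\qquad \kappa=\kappa(\Omega)=\inf_{\omega\ne0}\frac{\alpha[\omega]}{\|\omega\|^2}.$$
Bochner's formula gives
$$\alpha[\omega]=\int_\Omega\big(|\nabla\omega|^2+K|\omega|^2\big)\,dA. \tag{3.1}$$
Hence $\kappa$ is the lowest eigenvalue of a self-adjoint operator with compact resolvent. Its eigenspace is invariant under the Hodge star, because $*$ preserves $\alpha$, the norm and the boundary condition.

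**Lemma 3.1.** *We have $\min(\mu_3,\gamma)\le\kappa$. If $\mu_3<\gamma$, then $\mu_3<\kappa$.*

*Proof.* Let $\psi_2$ be a Neumann eigenfunction for $\mu_2$. Since $*^2=-1$ on 1-forms, the eigenspace of $\kappa$ has dimension at least two. So it contains some $\omega\neq0$ with $(\omega,d\psi_2)=0$.

Let $df$ be the orthogonal projection of $\omega$ onto the closed subspace $dH^1(\Omega)$, with $f$ of mean zero. Then $\mu_2(f,\psi_2)=(df,d\psi_2)=0$, so $\|df\|^2\ge\mu_3\|f\|^2$.

The zero extension of $\omega-df$ is coclosed on $\mathbb R^2$ in the sense of distributions. By the Poincaré lemma, $\omega-df=*dg$ for some $g\in X$ of mean zero.

Since $\omega$ vanishes on the boundary, integration by parts gives
$$\|df\|^2=(\omega,df)\le\|d^*\omega\|\,\|f\|,\qquad \|dg\|^2=(\omega,*dg)\le\|d\omega\|\,\|g\|. \tag{3.2}$$
Thus $\|d^*\omega\|^2\ge\mu_3\|df\|^2$ and $\|d\omega\|^2\ge\gamma\|dg\|^2$. Adding these,
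$$\kappa\big(\|df\|^2+\|dg\|^2\big)=\alpha[\omega]\ge\mu_3\|df\|^2+\gamma\|dg\|^2 .$$
This proves the first claim. It also proves the second claim when $dg\ne0$.

If $dg=0$, then $\omega=df$. The zero extension of $\omega$ is then a closed $H^1$ form on $\mathbb R^2$, so $f\in X$. Hence $\|df\|^2\ge\gamma\|f\|^2$, and (3.2) gives $\kappa\ge\gamma$. The second claim follows in this case too. ∎

## 4. Proof of Theorem B

**Proposition 4.1.** *If $\Omega$ is simply connected and $K\le0$ in $\Omega$, then $\kappa\le\lambda_1$.*

*Proof.* By uniformization, $\Omega$ has a global conformal coordinate $z=x+iy$ in which it is exhausted by round discs $D\Subset\Omega$. We have $\kappa(\Omega)\le\kappa(D)$, and $\lambda_1(D)\to\lambda_1(\Omega)$ along the exhaustion. So it suffices to prove $\kappa(D)\le\lambda:=\lambda_1(D)$.

In this proof $\nabla$, $\operatorname{div}$, the Laplacian $\Delta_0$ and all integrals are Euclidean. The metric is $e^{2u}|dz|^2$, where
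$$u\in C^\infty(\overline D),\qquad\Delta_0u=-Ke^{2u}\ge0 .$$
For $W=a-ib\in H^1_0(D;\mathbb C)$, let $\omega=a\,dx+b\,dy$. Since $2\bar\partial W=(a_x+b_y)+i(a_y-b_x)$, we have
$$\|\omega\|^2=\int_D|W|^2,\qquad\alpha[\omega]=4\int_De^{-2u}|\bar\partial W|^2. \tag{4.1}$$
Let $\varphi\in C^\infty(\overline D)$ be a positive first Dirichlet eigenfunction, so that $-\Delta_0\varphi=\lambda e^{2u}\varphi$. We shall construct $W\in H^1_0(D;\mathbb C)$ such that, almost everywhere,
$$|W|\ge e^u\varphi,\qquad 2|\bar\partial W|=e^u|\nabla\varphi|. \tag{4.2}$$
This suffices, because (4.1) then gives
$$\alpha[\omega]=\int_D|\nabla\varphi|^2=\lambda\int_De^{2u}\varphi^2\le\lambda\|\omega\|^2.$$

*Step 1: a barrier.* For $C>0$ and $r\geq 0$ let $G_C(r)=\int_0^Ce^{-cr}\,dc$. For $r>0$ this equals $(1-e^{-Cr})/r$. Put
$$
\begin{aligned}
F_C&=-\operatorname{div}\big[(C+G_C(\varphi))\nabla\varphi\big]\\
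&=(C+G_C(\varphi))\,\lambda e^{2u}\varphi+|\nabla\varphi|^2\int_0^Cce^{-c\varphi}\,dc .
\end{aligned}
$$
The functions $F_C$ are continuous on $\overline D$ and increase with $C$. They tend to $+\infty$ at interior points, because $\varphi>0$ there. They also tend to $+\infty$ at boundary points, where $\varphi=0$ and $\nabla\varphi\ne0$ by Hopf's lemma. By compactness we can fix $C$ with $F_C>\Delta_0u$ on $\overline D$.

*Step 2: a nonlinear equation.* We claim that there is $t\in H^1_0(D)$ with $0\le t\le C\varphi$ that solves weakly
$$\operatorname{div}\Big(\nabla t+\nabla u+\frac{1-e^{-t}}{\varphi}\nabla\varphi\Big)=0. \tag{4.3}$$
For $t\in L^2(D)$ put
$$\hat t=\min\{\max\{t,0\},C\varphi\},\qquad G[t]=\frac{1-e^{-\hat t}}{\varphi}.$$
Then $0\le G[t]\le C$. Let $\Phi(t)\in H^1_0(D)$ be the unique solution of the linear problem
$$\int_D\big(\nabla\Phi(t)+\nabla u+G[t]\nabla\varphi\big)\cdot\nabla\xi=0\qquad\text{for all }\xi\in H^1_0(D). \tag{4.4}$$
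The map $\Phi:L^2(D)\to L^2(D)$ is continuous, by dominated convergence along almost everywhere convergent subsequences. Its range is bounded in $H^1_0(D)$, hence relatively compact in $L^2(D)$. Schauder's theorem gives a fixed point $t=\Phi(t)$.

Take $\xi=\max\{-t,0\}$ in (4.4). On $\{t<0\}$ we have $G[t]=0$ and $\nabla t=-\nabla\xi$. Therefore
$$\int_D|\nabla\xi|^2=\int_D\nabla u\cdot\nabla\xi=-\int_D\xi\,\Delta_0u\le0 ,$$
and so $t\ge0$.

Next take $\xi=\max\{t-C\varphi,0\}$. On $\{t>C\varphi\}$ we have $G[t]=G_C(\varphi)$ and $\nabla t=\nabla\xi+C\nabla\varphi$. Therefore
$$\int_D|\nabla\xi|^2=-\int_D(F_C-\Delta_0u)\,\xi\le0 ,$$
and so $t\le C\varphi$. Thus $\hat t=t$, which proves the claim.

*Step 3: the trial form.* Let $Y=(Y_1,Y_2)$ be the vector field inside the divergence in (4.3). It is square integrable and divergence free on the disc. So there is a real $\vartheta\in H^1(D)$ with $\vartheta_y=Y_1$ and $\vartheta_x=-Y_2$. Then $2\bar\partial(i\vartheta)=-(Y_1+iY_2)$, that is,
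$$\bar\partial(u+t+i\vartheta)=-\frac{1-e^{-t}}{\varphi}\,\bar\partial\varphi .$$
Define
$$W=\varphi\,e^{u+t+i\vartheta}.$$
Since $t$ is bounded, the exponential lies in $H^1(D;\mathbb C)$. Hence $W\in H^1_0(D;\mathbb C)$. Since $t\ge0$, we have $|W|\ge e^u\varphi$. Finally,
$$\bar\partial W=e^{u+t+i\vartheta}\big(1-(1-e^{-t})\big)\bar\partial\varphi=e^{u+i\vartheta}\,\bar\partial\varphi .$$
As $\varphi$ is real, $2|\bar\partial\varphi|=|\nabla\varphi|$. This proves (4.2). ∎

*Proof of Theorem B.* We first check that $\gamma>\lambda_1$. The boundary of $\Omega$ is connected, so a minimizer $g$ for $\gamma$ has a constant trace $c$. Since $g$ has mean zero,
$$\gamma\|g\|^2=\|dg\|^2\ge\lambda_1\|g-c\|^2=\lambda_1\big(\|g\|^2+c^2|\Omega|\big).$$
Thus $\gamma\ge\lambda_1$. Equality would force $c=0$ and make $g$ a first Dirichlet eigenfunction of mean zero, which is impossible.

By Lemma 3.1 and Proposition 4.1,
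$$\min(\mu_3,\gamma)\le\kappa\le\lambda_1<\gamma.$$
Hence $\mu_3<\gamma$. The second part of Lemma 3.1 now gives $\mu_3<\kappa\le\lambda_1$. ∎

## 5. Proof of Theorem C

### Part (2)

We show that $\kappa\le\lambda_1$ under either hypothesis. Let $\varphi\in C_c^\infty(\Omega)$.

Under (H) we use the trial form $\varphi\,df$ of [HMZ]. Since $|df|\equiv1$, formula (3.1) gives
$$\kappa\|\varphi\|^2\le\alpha[\varphi\,df]=\int_\Omega\Big(|d\varphi|^2+\big(|\operatorname{Hess}f|^2+K\big)\varphi^2\Big)dA\le\|d\varphi\|^2 .$$

On a minimal surface the coordinate functions $x_1,\dots,x_n$ are harmonic, and $\sum_j|dx_j|^2=2$. Hence
$$\alpha[\varphi\,dx_j]=\int_\Omega\big(|d\varphi\wedge dx_j|^2+\langle d\varphi,dx_j\rangle^2\big)dA=\int_\Omega|d\varphi|^2|dx_j|^2\,dA .$$
Summing the inequalities $\kappa\|\varphi\,dx_j\|^2\le\alpha[\varphi\,dx_j]$ again gives $\kappa\|\varphi\|^2\le\|d\varphi\|^2$.

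So $\kappa\le\lambda_1$ in both cases. By Lemma 3.1, $\mu_2\le\min(\mu_3,\gamma)\le\kappa\le\lambda_1$. ∎

### Part (1)

We follow the scheme of [TZ]. Let $\Omega\subset\mathbb H^2$ have area $A$, and let $B$ be a geodesic disc of area $A/2$. Freitas and Laugesen [FL, Theorem A] proved that every bounded open set with Lipschitz boundary and area $A$ in $\mathbb H^2$ satisfies
$$\mu_3(\Omega)\le\mu_3(B\sqcup B)=\mu_2(B). \tag{5.1}$$
We also need a hyperbolic version of an inequality of Bucur, Durus and Oudet [BDO].

**Lemma 5.1.** $\gamma(\Omega)\ge\lambda_1(B)$.

*Proof.* Let $v\in X$ satisfy $v\ge0$ and $|\Omega\cap\{v>0\}|\le A/2$. We claim that
$$\|dv\|^2\ge\lambda_1(B)\|v\|^2. \tag{5.2}$$
Extend $v$ to an $H^1_{\rm loc}$ function on $\mathbb H^2$ that is locally constant outside $\overline\Omega$. Put $m(t)=|\Omega\cap\{v>t\}|$.

For $t>0$, the two subsets $\{v>t\}$ and $\{v\le t\}$ of $\mathbb H^2$ both have area at least $m(t)$, and one of them is bounded. The hyperbolic isoperimetric inequality therefore gives
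$$\operatorname{Per}\{v>t\}\ge I(m(t)),\qquad I(a)=\sqrt{4\pi a+a^2}.$$
Here $I(a)$ is the perimeter of a geodesic disc of area $a$.

Let $v^*(a)=\inf\{t\ge0:m(t)\le a\}$ be the decreasing rearrangement of $v|_\Omega$. Then $v^*(A/2)=0$. For $0<a<b\le A/2$, the set
$$S=\Omega\cap\{v^*(b)<v<v^*(a)\}$$
has area at most $b-a$. Also $m(t)>a$ for $0\le t<v^*(a)$. The coarea formula and the Cauchy–Schwarz inequality give
$$I(a)\big(v^*(a)-v^*(b)\big)\le\int_S|dv|\,dA\le(b-a)^{1/2}\big(J(b)-J(a)\big)^{1/2},$$
where $J(a)=\int_{\{v>v^*(a)\}}|dv|^2\,dA$ is nondecreasing.

It follows that $v^*$ is locally absolutely continuous on $(0,A/2]$, and that $I^2\,|(v^*)'|^2\le J'$ almost everywhere. Hence
$$\int_0^{A/2}I(a)^2\,|(v^*)'(a)|^2\,da\le\|dv\|^2 .$$
The left side is the Dirichlet integral of the radial function on $B$ that equals $v^*(a)$ on the circle enclosing area $a$. This function vanishes on $\partial B$ and has $L^2$ norm $\|v\|$. This proves (5.2).

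Now let $g\in X$ have mean zero, and let $c$ be a median of $g$ on $\Omega$. Apply (5.2) to the positive and negative parts of $g-c$ and add:
$$\|dg\|^2\ge\lambda_1(B)\|g-c\|^2\ge\lambda_1(B)\|g\|^2 .$$
This proves the lemma. ∎

By (5.1), Theorem A applied to $B$, and Lemma 5.1,
$$\mu_3(\Omega)\le\mu_2(B)<\lambda_1(B)\le\gamma(\Omega).$$
Lemma 3.1 therefore gives $\mu_3<\kappa$. In the half-plane model, $f=\log y$ has $|\nabla f|=|\operatorname{Hess}f|=1$, so (H) holds. Thus $\kappa\le\lambda_1$ by the proof of part (2), and $\mu_3<\lambda_1$. ∎

## 6. Sharpness

**The index.** The Euclidean unit disc has $\mu_4=(j'_{2,1})^2\approx9.33$ and $\lambda_1=j_{0,1}^2\approx5.78$. By scaling and continuity, $\mu_4>\lambda_1$ on small geodesic discs in any surface. So $\mu_{k+2}$ cannot be replaced by $\mu_{k+3}$ for all $k$ in Theorem A, and $\mu_3$ cannot be replaced by $\mu_4$ in Theorems B and C(1).

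**Theorem C(2).** The flat cylinder $(0,\pi)\times(\mathbb R/\varepsilon\mathbb Z)$ satisfies (H). For small $\varepsilon$ it has $\mu_2=\lambda_1=1$ and $\mu_3=4$. So equality can occur, and the index cannot be raised.

**Simple connectivity in Theorem B.** Consider the flat annulus with metric $dr^2+\varepsilon^2r^2d\theta^2$, where $1<r<2$ and $\theta\in\mathbb R/2\pi\mathbb Z$. Its first Dirichlet eigenvalue does not depend on $\varepsilon$, while its non-radial Neumann eigenvalues are at least $1/(4\varepsilon^2)$.

Let $f$ be a nonconstant radial Neumann eigenfunction with eigenvalue $\mu$. Then $v=f'$ vanishes at $r=1$ and $r=2$, and solves
$$-v''-\frac{v'}{r}+\frac{v}{r^2}=\mu v .$$
The potential $1/r^2$ is positive, so $\mu>\lambda_1$. Thus $\mu_2>\lambda_1$ for small $\varepsilon$. On annuli, $K\le0$ alone does not even imply $\mu_2\le\lambda_1$.
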